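\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\begin{document}

\title{Sharp conditions for stable propagation and switching of colliding soliton sequences over unlimited distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two rapidly colliding soliton sequences with alternating phases are stable at all propagation distances. The model is a pair of coupled nonlinear Schr\"odinger (NLS) equations with weak linear loss, cubic gain, and quintic loss, and no filter. We prove that the stability conditions of the Lotka-Volterra (LV) amplitude model are not sufficient, because the solitons of each sequence guide and amplify radiation of the other field. For large pulse spacing $T$, the ratio $\kappa$ of cubic gain to quintic loss must lie between $\kappa_*+12/T$ and $(8T-15)/(5T-15)$, up to exponentially small corrections. Here $\kappa_*=(2218-342\sqrt{17})/845\approx0.956$, whereas the lower LV threshold tends to $4/5$. In addition, $T$ must avoid resonance intervals, whose positions and widths we find. Under these conditions we prove nonlinear stability for all distances, and show that the switching predicted by the amplitude model takes place in the full system.
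\end{abstract}
\maketitle

\section{Introduction}

Solitons of the cubic nonlinear Schr\"odinger (NLS) equation keep their shape in propagation and in collisions, which makes them natural carriers of information in optical waveguides. In broadband transmission, several pulse sequences travel with very different group velocities and are described by coupled NLS equations. With nonlinear gain or loss, every collision changes the amplitudes slightly. Lotka-Volterra (LV) models for the accumulated changes were derived in Refs.~\cite{NP,PNC,PC}.

Chakraborty, Peleg, and Jung \cite{CPJ} used such a model for two sequences with linear loss, cubic gain, and quintic loss. They chose the parameters so that both the transmitting state and the origin are sinks of the LV model. Their simulations showed long-distance propagation, also with alternating phases, as well as on-off and off-on switching. Later studies treated hybrid waveguides \cite{NPT}, frequency-dependent gain-loss \cite{CPN,PNH}, arrays with many sequences \cite{PH}, and chaotic amplitude dynamics \cite{PC26}. In these works, stability in the coupled-NLS model is established by simulation over a finite distance. The LV models omit radiation, and radiative sidebands of one field at the frequency of another were found numerically to destroy the sequences \cite{NPT,CPN}. To our knowledge, no stability criterion that accounts for these sidebands has been derived.

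Here we obtain such a criterion for the equations of Ref.~\cite{CPJ}, in the regime of wide spacing, weak gain-loss, and fast collisions. We prove nonlinear stability for all distances on one side of its boundary and nonlinear instability on the other. Two mechanisms that are absent from the LV model enter. First, an odd guided mode of one field inside a soliton of the other feels the cubic gain but largely avoids the quintic loss. Second, an even guided mode can resonate with radiation circulating in the loop.

Several of our tools have precedents. Mean-field equations for waves with different group velocities appear in Refs.~\cite{KD,PW}, and soliton-induced waveguides in Ref.~\cite{FBF}. Corrected cnoidal profiles and modified energies were used for the linearly damped NLS equation in Ref.~\cite{AS}. We take the passage from resolvent bounds to averaged bounds from Ref.~\cite{BZ}. The effect of damping on resonant modes of opposite energy sign is reviewed in Ref.~\cite{KM}.

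Section~\ref{models} introduces the models. Section~\ref{analysis} gives the stability criterion and its proof, and then treats switching. Section~\ref{conclusions} summarizes the results and their limitations.

\section{Coupled-NLS and amplitude models}
\label{models}

We write the linear, cubic, and quintic coefficients of Ref.~\cite{CPJ} as $\eps g$, $\eps\kappa$, and $\eps$. With $\rho_j=|\psi_j|^2$, $j=1,2$, and $k=3-j$, the propagation equations are
\begin{equation}
\partial_z\psi_j=i(\partial_t^2+2\rho_j+4\rho_k)\psi_j
+\eps\left[\tfrac g2+\kappa(\rho_j+2\rho_k)-\rho_j^2-3\rho_k^2-6\rho_j\rho_k\right]\psi_j .
\label{nls}
\end{equation}
The carrier frequencies are $\beta_1=0$ and $\beta_2=\beta\in(2\pi/T)\mathbb N$. We impose $\psi_j(t+T,z)=-\psi_j(t,z)$, so that the pulses of a sequence are identical up to a phase $\pi$ between neighbors. Equation~(\ref{nls}) is locally well posed in the space $\cA$ of antiperiodic functions with norm $\|f\|_{\cA}=\sum_\xi|\hat f(\xi)|$. This norm bounds $\sup|f|$, is submultiplicative, and is unchanged by carrier factors and by $e^{iz\partial_t^2}$. Unless indicated otherwise, integrals and $L^2$ products $(\cdot,\cdot)$ are taken over $|t|\le T/2$, and $\langle f\rangle=T^{-1}\int f$. The letters $c,C$ denote positive constants.

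A soliton sequence with amplitude $\eta$ is exactly a cnoidal wave \cite{Boyd}:
\begin{equation}
Q_\eta(t)=\sum_{n\in\mathbb Z}(-1)^n\eta\sech[\eta(t-nT)]
=\frac{2Kr}{T}\,{\rm cn}\!\left(\frac{2Kt}{T},r\right),\qquad \eta T=\frac{\pi K}{K'} .
\end{equation}
Here $K,K'$ are the complete elliptic integrals for modulus $r$. The two sides have the same poles, residues, and antiperiods. The function $Q_\eta$ solves $Q''+2Q^3=\omega Q$. Put $m_n=\langle Q_\eta^n\rangle$. On compact ranges of $\eta>0$,
\begin{equation}
(\omega,m_2,m_4,m_6)=\left(\eta^2,\frac{2\eta}T,\frac{4\eta^3}{3T},\frac{16\eta^5}{15T}\right)+O(e^{-cT}),
\label{moments}
\end{equation}
and the same holds for the $\eta$ derivatives.

For $v=x+iy$ let $Lv=L_+x+iL_-y$, where $L_+=-\partial_t^2+\omega-6Q^2$ and $L_-=-\partial_t^2+\omega-2Q^2$. We use two known facts.

(K1) On antiperiodic functions, $L_+$ has one negative eigenvalue and its kernel is spanned by $Q'$. The two lowest eigenvalues of $L_-$ are $0$, with eigenfunction $Q$, and $(2Kr/T)^2$. Also $dm_2/d\omega>0$. Consequently $(Lv,v)\ge c\|v\|_{H^1}^2$ when $x\perp Q,Q'$ and $y\perp Q$ \cite{GLT,AS}.

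(K2) On the line, with $Q=\sech t$, the operator $-iL$ has no nonzero eigenvalue \cite{Kaup}. The form $(Lv,v)$ is $H^1$-coercive when $x\perp Q,tQ$ and $y\perp Q',\partial_\eta Q$ \cite{Weinstein}.

Lemma~\ref{averaging} below shows that for $\beta\to\infty$ the envelopes of the sequences obey
\begin{equation}
\partial_zu_j=i\left(\partial_t^2+2|u_j|^2+4\langle|u_k|^2\rangle\right)u_j+\eps\gamma_ju_j,
\qquad \gamma_j=h_j+\kappa_j|u_j|^2-|u_j|^4,
\label{mean}
\end{equation}
where $h_j=g/2+2\kappa\langle|u_k|^2\rangle-3\langle|u_k|^4\rangle$ and $\kappa_j=\kappa-6\langle|u_k|^2\rangle$. The power balance at $u_j=Q_{\eta_j}$ defines the amplitude model
\begin{equation}
\frac{d}{d\zeta}m_2(\eta_j)=2\langle\gamma_jQ_{\eta_j}^2\rangle,\qquad \zeta=\eps z .
\label{amp}
\end{equation}
By Eq.~(\ref{moments}), it agrees up to $O(e^{-cT})$ with the LV model of Refs.~\cite{PC,CPJ},
\begin{equation}
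\frac{d\eta_j}{d\zeta}=\eta_j\left[g+\frac43\kappa\eta_j^2-\frac{16}{15}\eta_j^4+\frac{8\eta_k}{T}(\kappa-2\eta_j^2-\eta_k^2)\right].
\label{lv}
\end{equation}

We consider states with $M$ sequences on: $(\eta_1,\eta_2)=(1,1)$ for $M=2$ and $(1,0)$ for $M=1$. A different amplitude $\eta$ reduces to these by scaling, with $T\to\eta T$ and $\kappa\to\kappa/\eta^2$. We take $0<\kappa\le3$ and choose $g$ so that the state is an equilibrium of Eq.~(\ref{amp}). From now on $Q=Q_1$. A sequence that is on has $\gamma=h+\tilde\kappa Q^2-Q^4$ with $\int\gamma Q^2=0$, that is,
\begin{equation}
\tilde\kappa=\kappa-6(M-1)m_2,\qquad h=(m_6-\tilde\kappa m_4)/m_2 .
\end{equation}
The Jacobian $J$ of Eq.~(\ref{amp}) for the sequences that are on is symmetric, with eigenvalues
\[
J_\pm=\tfrac83\tilde\kappa-\tfrac{64}{15}\pm8(M-1)(5-\kappa)/T+O(e^{-cT}).
\]
Here $J_-$ belongs to equal amplitude changes. For large $T$, $J$ is negative definite exactly when $\kappa<\kappa_+$, where, up to $O(e^{-cT})$,
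\begin{equation}
\kappa_+=\frac{8T-15}{5T-15}\quad(M=2),\qquad \kappa_+=\frac85\quad(M=1).
\end{equation}
Adding the requirement $g<0$ gives the conditions of Ref.~\cite{CPJ} for $M=2$:
\begin{equation}
\frac{4T+90}{5T+30}<\kappa<\frac{8T-15}{5T-15}.
\label{lvwindow}
\end{equation}
We assume throughout that $J_-\ne0$, which excludes a single value $\kappa\ge\kappa_+$.

\begin{lemma}
For small $\eps$, Eq.~(\ref{mean}) has a solution in which each sequence that is on equals $e^{i\Omega z}\Phi(t)$ and a sequence that is off vanishes. The profile is smooth and even, and $\Phi=Q+i\eps W+O(\eps^2)$, where $W$ is real and bounded in $H^2$ uniformly for large $T$.
\end{lemma}

\begin{proof}
Put $\Phi=X+i\eps W$ with $X,W$ real and even and $W\perp Q$, and let $\omega_\eps=\Omega-4(M-1)\langle|\Phi|^2\rangle$. The equations are
\[
X''-\omega_\eps X+2|\Phi|^2X=-\eps^2\gamma W,\qquad W''-\omega_\eps W+2|\Phi|^2W=\gamma X .
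\]
At $\eps=0$ they are solved by $X=Q$ and $W=-L_-^{-1}(\gamma Q)$, which is bounded by (K1). Since $L_+$ is invertible on even functions, the first linearized equation determines the variation of $X$ from that of $\omega_\eps$. The projection of the second on $Q$ then determines the variation of $\omega_\eps$, with a coefficient proportional to $J_-$. Its remaining part determines the variation of $W$. The implicit function theorem applies with parameter $\eps^2$.
\end{proof}

\section{Stability analysis of the coupled-NLS model}
\label{analysis}

\subsection{Conditions for stable propagation}

Let $\cO$ be the set of all phase shifts and translations of the two steady envelopes. Let $\cO_\beta$ consist of the corresponding fields $(e^{i\beta_jt}u_j)_{j=1,2}$, and put $d(z)=\dist_{\cA}(\psi(z),\cO_\beta)$.

We call the state \emph{stable} if there are $d_0,c,C>0$ such that, for all large $\beta$, every solution of Eq.~(\ref{nls}) with $d(0)\le d_0$ is global and
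\begin{equation}
d(z)\le Ce^{-cz}d(0)+o(1)\qquad\text{for all }z\ge0 .
\label{stable}
\end{equation}
The term $o(1)$ tends to zero as $\beta\to\infty$, uniformly in $z$ and in the data. We call the state \emph{unstable} if there is $d_1>0$ such that, for every $d_0>0$ and all large $\beta$, some solution with $d(0)\le d_0$ reaches $d(z)\ge d_1$.

The criterion involves the operator $1-\partial_t^2-4\sech^2t$ on the line. Put $s=(\sqrt{17}-1)/2$, so that $s(s+1)=4$. The operator has exactly two normalized eigenfunctions \cite{LL},
\[
\phi_0\propto\sech^st,\qquad \phi_1\propto\sech^{s-1}t\,\tanh t,
\]
with eigenvalues $1-s^2<0$ and $1-(s-1)^2>0$. Define
\[
\Gamma_\infty(\kappa)=\tfrac8{15}-\tfrac23\kappa,\qquad
\Gamma_n(\kappa)=\Gamma_\infty+\int_{\mathbb R}(2\kappa\sech^2t-3\sech^4t)\phi_n^2\,dt .
\]
Note that $h=\Gamma_\infty(\tilde\kappa)+O(e^{-cT})$. The identity $\int_{\mathbb R}\sech^{p+2}t\,dt=\frac p{p+1}\int_{\mathbb R}\sech^pt\,dt$ gives the averages of $\sech^2t$ and $\sech^4t$. They are $1-1/\sqrt{17}$ and $16/(17+2\sqrt{17})$ for $\phi_0$, and $1-3/\sqrt{17}$ and $(28-108/\sqrt{17})/13$ for $\phi_1$. Therefore
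\begin{eqnarray}
\Gamma_0&=&\left(\tfrac43-\tfrac2{\sqrt{17}}\right)\kappa+\tfrac8{15}-\tfrac{48}{17+2\sqrt{17}}\approx0.8483\,(\kappa-1.6126),\nonumber\\
\Gamma_1&=&\left(\tfrac6{\sqrt{17}}-\tfrac43\right)(\kappa_*-\kappa),\qquad
\kappa_*=\frac{2218-342\sqrt{17}}{845}\approx0.9561 .
\label{rates}
\end{eqnarray}
Both $\Gamma_0$ and $\Gamma_\infty$ are negative on a neighborhood of $[\kappa_*,8/5]$.

Next let $p_0=(s^2-2)^{1/2}\approx0.662$. Let $\phi_*$ be the even solution of $-\phi''-4\phi\sech^2t=p_0^2\phi$ that behaves as $\cos(p_0t+\vartheta)$ for $t\to+\infty$; this defines $\vartheta$ modulo $\pi$. Put
\begin{equation}
R(T)=T\cos^2\!\left(\frac{p_0T}2+\vartheta\right),\qquad
\Theta(\kappa)=C_0\frac{(\Gamma_0+\Gamma_\infty)^2}{\Gamma_0\Gamma_\infty},\qquad
C_0=\frac{2I_0^2I_*^2}{p_0^2},
\end{equation}
where $I_0=\int_{\mathbb R}\phi_0\sech t\,dt$ and $I_*=\int_{\mathbb R}\phi_*\sech t\,dt$.

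The constant $C_0$ is positive. Indeed, the integrals $S_n=\int_{\mathbb R}\phi_*\sech^nt\,dt$ satisfy $(p_0^2+n^2)S_n=[n(n+1)-4]S_{n+2}$. If $I_*=S_1$ vanished, so would $S_n$ for every odd $n$. This is impossible, because $S_n/\int_{\mathbb R}\sech^nt\,dt\to\phi_*(0)\neq0$.

\begin{theorem}
\label{main}
Fix $0<\delta<1$. For all sufficiently large $T$ there is a threshold
\[
\kappa_-=\kappa_*+12(M-1)/T+O(e^{-cT})
\]
with the following properties.

(a) Suppose that $\kappa_-<\kappa<\kappa_+$ and, if $M=2$, that $R(T)\ge(1+\delta)\Theta(\kappa)$. Then the state is stable for all sufficiently small $\eps>0$.

(b) Suppose that $\kappa<\kappa_-$, or that $\kappa>\kappa_+$, or that $M=2$, $\kappa_-\le\kappa\le\kappa_+$, and $R(T)\le(1-\delta)\Theta(\kappa)$. Then the state is unstable for all sufficiently small $\eps>0$.

(c) If $M=2$ and $R(T)\le4(1-\delta)C_0$, the state is unstable even for $\eps=0$. The sidebands then have a linear growth rate of order $T^{-3/2}$.
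\end{theorem}

In particular, for large $T$ every $\kappa\in(4/5,\kappa_*)$ satisfies the LV conditions (\ref{lvwindow}) but gives an unstable state. The condition on $R(T)$ removes intervals of $T$ of length $O(T^{-1/2})$, spaced by $2\pi/p_0\approx9.49$.

We have not estimated how large $T$ must be, so the following numbers only illustrate the asymptotic formulas. For $T=20$ the LV interval $(1.308,1.706)$ shrinks to $(1.556,1.706)$. At the value $\kappa=1.5$ of Ref.~\cite{CPJ}, the odd mode has the small growth rate $0.007\eps$. For $T=10$ the whole LV interval $(1.625,1.857)$ lies below $\kappa_*+12/T$.

The proof occupies the next three subsections.

\subsection{Fast collisions}

To include the sidebands, we give each field an envelope at both carriers:
\[
(E_zw)_j=\sum_{l=1}^2e^{i\beta_lt-i\beta_l^2z}\,w_{jl}(t-2\beta_lz),\qquad w\in\cA^4 .
\]
Norms of components are added. Then $\|E_zw\|\le\|w\|$, and $\|E_zw\|\to\|w\|$ as $\beta\to\infty$, uniformly in $z$ and on compact sets.

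Write Eq.~(\ref{nls}) as $\partial_z\psi=i\partial_t^2\psi+F(\psi)$. Each component of $F(E_zw)$ is a finite sum of terms $e^{in(\beta t-\beta^2z)}f_1(t)f_2(t-2\beta z)$, where $f_l$ is a monomial in the envelopes at carrier $l$ and their conjugates. Define $\bar F(w)$ by keeping $f_1\langle f_2\rangle$ at carrier 1 when $n=0$, keeping $\langle f_1\rangle f_2$ at carrier 2 when $n=1$, and discarding the rest. The averaged system is
\begin{equation}
\partial_zw=i\partial_t^2w+\bar F(w).
\label{avg}
\end{equation}
On the invariant subspace $w_{12}=w_{21}=0$ it is Eq.~(\ref{mean}) for $u_j=w_{jj}$. We regard $\cO$ as a subset of this subspace.

\begin{lemma}
\label{averaging}
Let $w$ solve Eq.~(\ref{avg}) on $[0,Z]$. For large $\beta$, the solution of Eq.~(\ref{nls}) with data $E_0w(0)$ exists on $[0,Z]$, and $\sup_{[0,Z]}\|\psi-E_zw\|\to0$ as $\beta\to\infty$. The convergence is uniform on compact families of solutions. It also holds for the linearized solutions.
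\end{lemma}

\begin{proof}
Expand the Duhamel residual $\int_0^ze^{i(z-z')\partial_t^2}[F(E_{z'}w)-E_{z'}\bar F(w)]\,dz'$ in the Fourier indices $\xi_1,\xi_2$ of $f_1,f_2$. Each term is a $\beta$-independent continuous coefficient integrated against an oscillation with detuning
\[
n(n-1)\beta^2+2\beta[n\xi_1+(n-1)\xi_2]+(\xi_1+\xi_2)^2 .
\]
This diverges for exactly the discarded terms. The Riemann-Lebesgue lemma and dominated convergence show that the residual tends to zero in $\cA$, uniformly in $z$. Gronwall's inequality gives the first claim.

The derivatives of $F$ are bounded on bounded sets, independently of $\beta$. Hence the flow maps have uniform $C^2$ bounds near these solutions. This gives the uniformity and, through difference quotients, the last claim.
\end{proof}

Let $A$ be the linearization of Eq.~(\ref{avg}) at the steady state, in the frame rotating with $\Omega$. Let $\cT\subset\ker A$ be the tangent space of $\cO$. In the linearization of Eq.~(\ref{nls}), the real part of the coefficient of $\delta\psi_j$ in the $j$th equation is $\eps$ times
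\begin{equation}
g/2+2\kappa(\rho_1+\rho_2)-3\rho_1^2-3\rho_2^2-12\rho_1\rho_2 .
\label{diag}
\end{equation}
Let $\bar\Lambda$ be the average of this expression over the positions of both steady sequences.

\begin{proposition}
\label{transfer}
(i) If $A$ has an eigenvalue with positive real part, the state is unstable.

(ii) Suppose that $\eps>0$, that all eigenvalues of $A$ on $\cA^4/\cT$ have negative real part, and that
\begin{equation}
\Lambda_*:=\bar\Lambda+18\|\Phi\|_{\cA}^2\langle|\Phi|^2\rangle<0 .
\label{far}
\end{equation}
Then the state is stable.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} Write $A=A_\infty+A'$. On each envelope, $A_\infty$ equals $i\partial_t^2+\eps\bar\Lambda$ plus an imaginary constant. The remainder $A'$ consists of multiplications by functions of mean zero, multiplications combined with complex conjugation, and finite-rank operators with smooth kernels.

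Apply the Dyson series in $A'$ to one Fourier mode $\xi$, and expand all coefficients in Fourier series. The result is an absolutely convergent sum over chains of transitions between modes. Each chain contributes a product of coefficients times an oscillatory integral over a simplex. The integral tends to zero if one of its detunings diverges. As $|\xi|\to\infty$, the first transition has either a divergent detuning or a vanishing coefficient. Hence $e^{zA}-e^{zA_\infty}$ tends to zero on the unit Fourier modes, and is therefore compact on $\cA^4$. By the analytic Fredholm theorem, the spectrum of the invertible operator $e^{A}$ off the circle of radius $e^{\eps\bar\Lambda}$ consists of isolated eigenvalues of finite multiplicity.

\emph{Step 2: instability.} In case (i), some circle of radius greater than 1 avoids the spectrum of $e^A$ and has spectrum outside it. Apply the strong unstable manifold theorem \cite{HPS} to the unit-distance map of Eq.~(\ref{avg}) in the rotating frame. It gives a point $w$, different from the steady state, whose backward iterates converge to that state. The points of $\cO$ are fixed, so $w\notin\cO$. Lemma~\ref{averaging}, started at a sufficiently early iterate, proves instability with $d_1=\frac12\dist(w,\cO)$.

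\emph{Step 3: linear contraction.} In case (ii), Step 1 allows us to fix $Z$ such that $e^{\eps\Lambda_*Z}$ and the norm of $e^{ZA}$ on $\cA^4/\cT$ are both below $1/8$. Let $w(z)$ be a solution of Eq.~(\ref{avg}) in $\cO$. Let $U$ be the derivative at $E_0w(0)$ of the distance-$Z$ map of Eq.~(\ref{nls}). We claim that for large $\beta$, uniformly in $w$,
\begin{equation}
Uv=E_Z\tau+v',\qquad \|\tau\|\le C\|v\|,\qquad \|v'\|\le\tfrac14\|v\|,
\label{contract}
\end{equation}
where $\tau$ is tangent to $\cO$ at $w(Z)$.

By the definition of the norm, it suffices to consider one Fourier mode $\xi$ in one component $j$. If the claim fails along a sequence $\beta\to\infty$, we may assume that $w(0)$ and the phase of the mode converge. Put $D_l=\xi-\beta_l$. If some $D_l$ is constant along a subsequence, Lemma~\ref{averaging} and the choice of $Z$ give a contradiction. So assume that $|D_1|,|D_2|\to\infty$.

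Up to an error $o(1)$, we may linearize along $E_zw(z)$. Remove the constant diagonal coefficient, whose real part is $\eps\bar\Lambda$, and expand in chains as in Step 1. Let $\xi_1,\xi_2$ be the Fourier indices that a transition takes from the two sequences. Apart from factors depending on $\rho_1,\rho_2$, the transitions and their detunings are
\[
\begin{array}{ll}
\delta\psi_j: & 2\xi_1D_1+2\xi_2D_2+O(1),\qquad(\xi_1,\xi_2)\ne(0,0),\\
\psi_j^2\,\overline{\delta\psi_j}: & D_j^2+(D_j-\xi_1-\xi_2)^2+2\xi_k(\beta_j-\beta_k)+O(1),\\
\psi_k\bar\psi_j\,\delta\psi_j: & 2(\beta_k-\beta_j)D_j+O(\beta+|D_j|),\\
\psi_k\psi_j\,\overline{\delta\psi_j}:\quad & 2D_1D_2+O(|D_1|+|D_2|).
\end{array}
\]
Pass to a subsequence along which each of the countably many detunings in the chains is bounded or diverges. The last two types always diverge. The first can be bounded only if $\xi_1\xi_2\ne0$, and the second only if $\xi_k\ne0$ and $D_j^2=O(\beta)$. In both cases the new mode is again far from both carriers, so the same classification applies to the next transition.

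Thus only the coefficients $-12\eps\rho_1\rho_2$ and $-6\eps\rho_k\psi_j^2$ produce bounded detunings. For each of them and each $\xi_k$, at most one $\xi_j$ does so, because $|D_j|\to\infty$. Every Fourier coefficient of $|\Phi|^2$ or $\Phi^2$ is at most $\langle|\Phi|^2\rangle$ in modulus. The surviving transitions from a given mode therefore have total weight at most $18\eps\|\Phi\|_{\cA}^2\langle|\Phi|^2\rangle$. Summing the chains gives $\limsup\|Uv\|\le e^{\eps\Lambda_*Z}\|v\|$, a contradiction. This proves Eq.~(\ref{contract}).

\emph{Step 4: iteration.} Choose $E_0w(0)\in\cO_\beta$ nearest to $\psi(0)$. The point $E_Z(w(Z)+\tau)$ is within $O(\|\tau\|^2)$ of $\cO_\beta$. Lemma~\ref{averaging}, Eq.~(\ref{contract}), and the uniform $C^2$ bounds give
\[
d(Z)\le\tfrac14d(0)+Cd(0)^2+o(1),\qquad \sup_{[0,Z]}d\le Cd(0)+o(1).
\]
Equation~(\ref{nls}) is autonomous, so these estimates can be iterated indefinitely for small $d_0$ and large $\beta$. This yields Eq.~(\ref{stable}).
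\end{proof}

For small $\eps$ we have $\Lambda_*=\Gamma_\infty(\kappa)+O(1/T)$, so Eq.~(\ref{far}) holds in the setting of Theorem~\ref{main}(a). It remains to locate the eigenvalues of $A$. Counting carrier factors shows that $A$ splits into the linearization of Eq.~(\ref{mean}) and a block acting on the sidebands $w_{12},w_{21}$. The latter involves $\cH=-\partial_t^2+\omega-4Q^2$. For both blocks we need to know that radiation spreads over the time slot.

\begin{lemma}
\label{spread}
Let $T\to\infty$ along a sequence. Suppose that $v=v_T$ is bounded in $L^2$ and that $(\cH-\mu)v\to0$ in $L^2$ for real $\mu=\mu_T$. Then a subsequence converges in $L^2_{\rm loc}$, either to zero or to an eigenfunction of the limiting operator on the line with eigenvalue $\lim\mu$. The same holds in $H^1$ for the complexified operator $-iL$, with $i\mu$ in place of $\mu$.
\end{lemma}

\begin{proof}
For bounded $\mu$, the equation bounds two more derivatives of $v$, and we pass to a local limit. Suppose that $|\mu|\to\infty$. Then $(\partial_t^2\pm\mu)v$ is bounded; for $-iL$ this applies to each component in the variables $(v,\bar v)$. Up to $o(1)$ in norm, the Fourier transform of $v$ is thus supported within $|\mu|^{-1/4}$ of $\pm|\mu|^{1/2}$. By the Cauchy-Schwarz inequality, the squared supremum of that part is $O(|\mu|^{-1/4}+T^{-1})$. In the $H^1$ case the same argument applies to $\partial_tv$.
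\end{proof}

\subsection{Perturbations at the soliton's own frequency}

\begin{lemma}
\label{inband}
Let $T$ be large and $0.9\le\kappa<\kappa_+$. There are $d_2,c,C>0$, independent of small $\eps$, such that solutions of Eq.~(\ref{mean}) starting within $H^1$-distance $d_2$ of $\cO$ satisfy
\[
\dist_{H^1}(u(z),\cO)\le Ce^{-c\eps z}\dist_{H^1}(u(0),\cO).
\]
If instead $\kappa>\kappa_+$, the linearization has an eigenvalue with positive real part for small $\eps>0$.
\end{lemma}

\begin{proof}
The term $4\langle|u_k|^2\rangle$ only rotates phases, so we drop it and use the frame rotating with $\omega_\eps$. The linearization is then $A_\eps=A_0+\eps A_1+O(\eps^2)$ with $A_0=-iL$, where $Q$ is replaced by 0 for a sequence that is off.

\emph{Step 1: a modified energy.} Let
\[
H=\tfrac12\int(|u'|^2-|u|^4),\qquad N=\tfrac12\int|u|^2,\qquad P=\int{\rm Im}(\bar uu').
\]
Let $\mathcal E(u)$ be $H(u)$ minus the value of $H$ on the wave $Q_\eta$ with the same $N$. Define $V_0$ by adding $\mathcal E(u_j)+[N(u_j)-N(Q)]^2$ for each sequence that is on, and $H(u_j)+\omega N(u_j)$ for one that is off. It is conserved when $\eps=0$. By (K1), its Hessian $B_0$ is an equivalent inner product on the quotient $\cX$ of $(H^1)^2$ by the phase and translation modes. The group $e^{zA_0}$ is unitary on $\cX$.

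The gradient $f_\eps$ of $V_0$ at the steady state is smooth, of size $O(\eps)$, and orthogonal to $\cT$. For $u$ near $\cO$, undo the phase shifts and translations so that the deviation $v$ from the steady state is $L^2$-orthogonal to $\cT$. Put $V_\eps(u)=V_0(u)-{\rm Re}(f_\eps,v)-V_0|_{\cO}$. This functional is invariant under the symmetries and is critical on $\cO$, with Hessian $B_\eps=B_0+\eps B_1+O(\eps^2)$. It is therefore comparable to $\dist_{H^1}(u,\cO)^2$ on a neighborhood whose size is independent of $\eps$.

The correction to $V_0$ only tests $u$ against smooth functions. Hence $dV_\eps/dz=\eps F_\eps(u)$, where $F_\eps$ is smooth in $\eps$ and in $u\in H^1$. Both $F_\eps$ and its gradient vanish on $\cO$. Its quadratic part is $\eps^{-1}B_\eps(v,A_\eps v)$. At $\eps=0$ this is the bounded form on $\cX$ given by
\[
q(v)=B_0(v,A_1v)+B_1(v,A_0v).
\]

\emph{Step 2: amplitude and frequency modes.} The kernel $\cX_0$ of $A_0$ on $\cX$ is spanned, for each sequence that is on, by $\partial_\eta Q$ and $iY$. Here $Y$ is odd and $L_-Y=-2Q'$.

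Let $v\in\cX_0$ change the powers $N_j=N(u_j)$ by $n_j$ and contain $iY$ with coefficients $p_j$. Then $B_0(v,\cdot)$ is the derivative at the unperturbed state of $\mathcal C=\sum_j(2n_jN_j+p_jP_j)$. Also, $A_0v$ is a combination of phase and translation modes. Let $\tau_\eps\in\cT$ be the same combination at $\Phi$. Both $B_\eps(v,\cdot)$ and $\mathcal C'(\Phi)$ annihilate $\tau_\eps$, and $A_\eps v-\tau_\eps=O(\eps)$. Therefore
\[
B_\eps(v,A_\eps v)=\mathcal C'(\Phi)A_\eps v+O(\eps^2).
\]
The leading term is the linearization of $d\mathcal C/dz$. We compute it from the exact balance laws
\begin{equation}
\frac{dN_j}{dz}=\eps\int\gamma_j|u_j|^2,\qquad \frac{dP_j}{dz}=2\eps\int\gamma_j\,{\rm Im}(\bar u_ju_j').
\label{balance}
\end{equation}

The equation for $Y$ gives $QY'-YQ'=Q^2+j_0$ with a constant $j_0$. On $(0,T/2)$ we have $-Q'>0$ and $Y(0)=Y'(T/2)=0$. With these boundary conditions $L_-$ is positive, so the maximum principle gives $Y(T/2)>0$. Since $Q(T/2)=0$, we get $j_0=-Y(T/2)Q'(T/2)>0$. Using $\int\gamma Q^2=0$, we find
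\[
q(v)=2\,n\cdot Jn+2j_0\,|p|^2\int\gamma .
\]
This is negative definite, because $J<0$ and $\langle\gamma\rangle=\Gamma_\infty+O(1/T)<0$.

\emph{Step 3: radiation modes.} Represent the orthogonal complement $\cX_1$ of $\cX_0$ by functions with $x\perp Q,Y$ and $y\perp Q',\partial_\eta Q$ in each sequence that is on. These conditions are invariant under $A_0$, and $B_0(v,\cdot)=(Lv,\cdot)$ for $v\in\cX_1$. By (K1), $Y$ is exponentially close to the alternating periodization of $t\sech t$. The conditions therefore pass to weak limits as $T\to\infty$ and become those of (K2).

It follows that $B_0$ is $H^1$-coercive on $\cX_1$ uniformly for large $T$. Indeed, if $H^1$-unit vectors $v$ have weak limit $v_\infty$, then $(Lv,v)\to1-\|v_\infty\|_{H^1}^2+(Lv_\infty,v_\infty)\ge c$.

Fix $T$, and complexify the spaces and forms. Let $v_n\in\cX_1$ be $B_0$-unit vectors with $(A_0-i\mu_n)v_n\to0$ and $\mu_n$ real. Then ${\rm Re}\,B_1(v_n,A_0v_n)\to0$. The operator $A_1$ is the sum of $h$, terms of norm $O(1/T)$, and local terms whose coefficients are $O(e^{-|t|})$ together with their derivatives. The last statement uses the uniform bound on $W$. Hence
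\[
q(v_n)=h+O(1/T)+O(\|e^{-|t|}v_n\|_{H^1})+o(1).
\]
By Lemma~\ref{spread} and (K2), the weighted norm is arbitrarily small when $T$ is large and the residual is small. A nonzero local limit would be a phase or translation mode, and the orthogonality conditions exclude these. Thus $\limsup q(v_n)\le h/2<0$ for large $T$.

\emph{Step 4: decay.} Zero is an isolated eigenvalue of $A_0$. So every sequence of unit vectors in $\cX$ with $(A_0-i\mu_n)v_n\to0$ has a subsequence approaching $\cX_0$ or $\cX_1$. Steps 2 and 3 then imply, by contradiction, that
\[
q(v)\le-c\|v\|_{\cX}^2+C\|(A_0-i\mu)v\|_{\cX}^2\qquad\text{for all real }\mu .
\]
Take a smooth real $\chi$ with compact support in $(0,\infty)$, with $\int\chi^2dz=1$ and $C\int\chi'^2dz\le c/2$. Apply the inequality to the Fourier transform in $z$ of $\chi(z)e^{zA_0}v$. Plancherel's theorem gives
\[
\int\chi^2(z)\,q(e^{zA_0}v)\,dz\le-\tfrac c2\|v\|_{\cX}^2 .
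\]

Let $\mathcal S_z$ be the flow of Eq.~(\ref{mean}), and put $\tilde V(u)=\int\chi^2V_\eps(\mathcal S_zu)\,dz$. This is again comparable to $\dist(u,\cO)^2$. Its derivative along the flow is $\eps\int\chi^2F_\eps(\mathcal S_zu)\,dz$. The last integral vanishes on $\cO$ together with its gradient, and its transverse Hessian is negative definite at $\eps=0$. By continuity, $d\tilde V/dz\le-c\eps\tilde V$ on a neighborhood of fixed size. This proves the decay.

Finally, let $\kappa>\kappa_+$. The spectral subspace of $A_\eps$ for its eigenvalues near zero has dimension $4M$ and contains $\cT$. The variations of $N_j$ and $P_j$ are coordinates on its quotient by $\cT$. By Eq.~(\ref{balance}), the matrix of $A_\eps/\eps$ in these coordinates tends to a block-diagonal matrix with $J$ as one block. Since $J_+>0$, there is an unstable eigenvalue.
\end{proof}

\subsection{Radiative sidebands}

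Let $M=2$, and put $a=w_{12}$ and $b=\bar w_{21}$. Two kinds of terms survive in the averaged linear equations for these envelopes. The diagonal terms, including Eq.~(\ref{diag}), are averaged over the sequence that moves relative to the sideband. The terms containing $\psi_j\psi_k\overline{\delta\psi_k}$ couple $a$ to $b$. With $\Pi f=(4/T)(Q,f)Q$, the result is
\begin{equation}
i\partial_z\binom ab=\cK\binom ab,\qquad
\cK=\begin{pmatrix}\cH&-\Pi\\ \Pi&-\cH\end{pmatrix}+i\eps\mathcal D .
\label{side}
\end{equation}
At $\eps=0$, both diagonal entries of $\mathcal D$ equal
\[
\Lambda(t)=h+2\tilde\kappa Q^2-3Q^4 ,
\]
and both off-diagonal entries have the integral kernel
\[
T^{-1}Q(t)\,[2\kappa-6Q^2(t)-6Q^2(t')]\,Q(t'),
\]
of norm $O(1/T)$. The corrections to $\mathcal D$ are $O(\eps)$ at fixed $T$. Parity is preserved, and the off-diagonal entries of $\cK$ vanish on odd functions.

For $M=1$, the envelope $w_{21}$ obeys the equation for $a$ without coupling. The envelope $w_{12}$ has constant coefficients and growth rate $\eps\bar\Lambda$.

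An eigenvalue $\mu$ of $\cK$ has growth rate ${\rm Im}\,\mu$. Let $\sigma={\rm diag}(1,-1)$. Since $\sigma\cK$ is self-adjoint at $\eps=0$, a unit eigenvector satisfies, for small $\eps$,
\begin{equation}
{\rm Im}\,\mu\,(\|a\|^2-\|b\|^2)=\eps\left[\int\Lambda(|a|^2-|b|^2)+O(1/T)\right].
\label{krein}
\end{equation}
Norms in this subsection are $L^2$ norms.

The alternating periodizations of $\phi_0$ and $\phi_1$ solve the eigenvalue equation for $\cH$ up to $O(e^{-cT})$. By Lemma~\ref{spread}, no other eigenvalue stays below $1-c$ as $T\to\infty$. Thus $\cH$ has two isolated simple eigenvalues $e_0,e_1$ with eigenfunctions $\varphi_0,\varphi_1$, all exponentially close to their values on the line.

First-order perturbation theory at $e_1$ gives
\[
{\rm Im}\,\mu=\eps\int\Lambda\varphi_1^2+O(\eps^2),\qquad \int\Lambda\varphi_1^2=\Gamma_1(\tilde\kappa)+O(e^{-cT}).
\]
The integral is affine and decreasing in $\kappa$. We define $\kappa_-$ as its zero, and Eq.~(\ref{rates}) gives the expansion stated in Theorem~\ref{main}. For small $\eps$, the odd guided mode grows if $\kappa<\kappa_-$ and decays if $\kappa>\kappa_-$.

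\begin{lemma}
\label{sidebands}
Let $T$ be large, $\kappa_-\le\kappa\le\kappa_+$, and $\eps>0$ small. If $M=1$, or if $M=2$ and $R\ge(1+\delta)\Theta$, all sideband modes other than the odd guided ones decay. If $M=2$ and $R\le(1-\delta)\Theta$, an even mode grows. If $M=2$ and $R\le4(1-\delta)C_0$, an even mode grows at a rate of order $T^{-3/2}$ when $\eps=0$.
\end{lemma}

\begin{proof}
It suffices to argue along sequences $T\to\infty$, passing to subsequences when needed, with $\eps$ tending to zero as fast as we wish.

\emph{Step 1: one dominant component.} Suppose that one component of a unit eigenvector tends to zero. This covers the odd modes and the case $M=1$. The other component is an approximate eigenfunction of $\cH$. By Lemma~\ref{spread}, it is close to a multiple of $\varphi_0$ or $\varphi_1$, or it tends to zero locally. The case of $\varphi_1$ was treated above. In the other cases, Eq.~(\ref{krein}) shows that ${\rm Im}\,\mu/\eps$ equals $\Gamma_0+o(1)$ or $\Gamma_\infty+o(1)$. Both are negative. From now on $M=2$ and all functions are even.

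\emph{Step 2: the spectrum of $\cH$ near $-e_0$.} Note that $-e_0=\omega+p_0^2+O(e^{-cT})$. For $p$ near $p_0$, consider the even solution of $\cH\varphi=(\omega+p^2)\varphi$. Its Volterra equation shows that on $[0,T/2]$ it is a multiple of
\[
\cos[pt+\vartheta(p)]+O(e^{-t}+e^{-cT}),\qquad \vartheta(p_0)=\vartheta,
\]
with smooth $\vartheta(p)$. The estimate may be differentiated in $p$. An even antiperiodic eigenfunction must vanish at $T/2$. Hence these eigenvalues have spacing of order $1/T$, and the normalized eigenfunctions have overlap $O(T^{-1/2})$ with $Q$.

Let $e$ be the eigenvalue nearest to $-e_0$, with normalized eigenfunction $\varphi_e$. Put
\[
\Delta=e+e_0,\qquad G=(4/T)(Q,\varphi_0)(Q,\varphi_e).
\]
The asymptotic form of the eigenfunctions gives
\[
G^2=\frac{32I_0^2I_*^2+o(1)}{T^3},\qquad
|\Delta|=\frac{4p_0+o(1)}T\arcsin\sqrt{R/T}+O(e^{-cT}).
\]
So $\Delta/G$ is bounded exactly when $R$ is bounded, and in that case
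\begin{equation}
\Delta^2/G^2=R/C_0+o(1).
\label{ratio}
\end{equation}
For $\mu=e_0+\nu$ with $\nu=o(1/T)$, let $\mathcal R$ be $(\cH+\mu)^{-1}$ with the mode $\varphi_e$ removed. Summing over the remaining eigenvalues gives
\begin{equation}
\|\mathcal RQ\|=O(T^{1/2}),\qquad (Q,\mathcal RQ)=O(\log T).
\label{reduced}
\end{equation}

\emph{Step 3: mixed eigenvectors.} Suppose that $\|a\|$ and $\|b\|$ are both bounded below. The eigenvalue equations are
\[
(\cH-\mu)a=\Pi b+O(\eps),\qquad (\cH+\mu)b=\Pi a+O(\eps).
\]
Thus $\mu$ and $-\mu$ are both within $O(1/T)$ of the spectrum of $\cH$, whose only negative point is $e_0$. After exchanging the two sequences if necessary, we have $\mu=e_0+\nu$ with $\nu=O(1/T)$, and $a$ is close to a multiple of $\varphi_0$.

Lemma~\ref{spread} gives $(Q,b)\to0$. Projecting the first equation on $\varphi_0$ then gives $\nu=o(1/T)$. By Eq.~(\ref{reduced}), $b$ is within $O(T^{-1/2})$ of a multiple of $\varphi_e$, so $(Q,b)=O(T^{-1/2})$. Projecting the two equations on $\varphi_0$ and $\varphi_e$ now gives $\nu=O(G)$ and $\Delta+\nu=O(G)$. Mixed eigenvectors therefore occur only when $R$ is bounded, and they have $|\nu|<T^{-5/4}$.

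\emph{Step 4: the resonant pair.} Let $R$ be bounded. On the circle $|\nu|=T^{-5/4}$ we have
\[
\|(\cH-\mu)^{-1}Q\|=O(T^{5/4}),\quad \|(\cH+\mu)^{-1}Q\|=O(T^{3/4}),\quad (Q,(\cH+\mu)^{-1}Q)=O(T^{1/4}).
\]
Expand the resolvent of $\cK$ at $\eps=0$ in powers of $\Pi$. The first-order term is $O(T)$ and the second-order term is $O(T^{3/4})$. Each two further orders gain a factor $O(T^{-1/2})$.

Now integrate the resolvent, and $\nu$ times the resolvent, around the circle. The first integral shows that the spectral subspace is two-dimensional and within $O(T^{-1/4})$ of the span of $(\varphi_0,0)$ and $(0,\varphi_e)$. In the second, the terms of order zero and one give the compression of $\cK-e_0$ to this span, up to $o(G)$. The remaining terms are $O(T^{-7/4})=o(G)$. These conclusions persist for small $\eps$.

Choose a basis of the spectral subspace that is close to these two vectors and orthonormal for the indefinite form $\|a\|^2-\|b\|^2$. In this basis $\cK-e_0$ equals $K_1+i\eps K_2$, where $\sigma K_1$ and $\sigma K_2$ are Hermitian and
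\[
K_1=\begin{pmatrix}0&-G\\G&-\Delta\end{pmatrix}+o(G),\qquad
K_2=\begin{pmatrix}\Gamma_0&0\\0&\Gamma_\infty\end{pmatrix}+o(1).
\]
The traces of $K_1$, $K_2$, and their pairwise products are real. The two growth rates are therefore $-r_0\pm{\rm Im}\sqrt{r_1+ir_2}$, with real numbers
\[
r_0=\tfrac\eps2\left[|\Gamma_0+\Gamma_\infty|+o(1)\right],\quad
r_1=\tfrac14\Delta^2-G^2+o(G^2),\quad
r_2=\tfrac\eps2\left[\Delta(\Gamma_0-\Gamma_\infty)+o(G)\right].
\]
For $\eps>0$, both rates are negative if $4r_0^2(r_0^2+r_1)-r_2^2$ is positive, and one rate is positive if it is negative. This quantity equals
\[
\eps^2\left[\Delta^2\Gamma_0\Gamma_\infty-G^2(\Gamma_0+\Gamma_\infty)^2+o(G^2)\right].
\]
By Eq.~(\ref{ratio}), it has the sign of $R-\Theta$ under either hypothesis of the lemma. For $\eps=0$ and $R\le4(1-\delta)C_0$, we have $r_1\le-\delta G^2/2$. The growth rate $\sqrt{-r_1}$ is then of order $T^{-3/2}$.
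\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (a), linearizing the estimate of Lemma~\ref{inband} shows that the first block of $A$ decays modulo $\cT$. All sideband eigenvalues are stable, by the definition of $\kappa_-$ and Lemma~\ref{sidebands}. Eigenfunctions are smooth, so the choice of function space does not affect them. Proposition~\ref{transfer}(ii) gives stability.

In cases (b) and (c), an unstable eigenvalue is provided by the odd guided mode, by Lemma~\ref{inband}, or by Lemma~\ref{sidebands}. Proposition~\ref{transfer}(i) gives instability.
\end{proof}

\subsection{On-off and off-on switching}

We now let $g$ and $\kappa$ be piecewise constant in $\zeta=\eps z$, with finitely many jumps. Only their final values need to satisfy the stability conditions.

\begin{theorem}
\label{switch}
Let $\eta(\zeta)$ be a solution of Eq.~(\ref{amp}) with positive components that converges to a state covered by Theorem~\ref{main}(a), and let $d_*>0$. For each sufficiently small $\eps>0$ there is $d_0>0$ such that the following holds for all large $\beta$. Every solution of Eq.~(\ref{nls}) starting within $d_0$ of $(e^{i\beta_jt}Q_{\eta_j(0)})_{j=1,2}$ satisfies
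\[
\sup_{z\ge0}\ \inf_{\alpha_j,t_j}\left\|\psi_j(\cdot,z)-e^{i\alpha_j+i\beta_jt}Q_{\eta_j(\eps z)}(\cdot-t_j)\right\|_{\cA}\le d_*,\qquad j=1,2 .
\]
\end{theorem}

\begin{proof}
Consider first Eq.~(\ref{mean}) with data $Q_{\eta_j(0)}$, on a fixed interval $0\le\zeta\le\zeta_1$. Choose $\tilde\eta_j(z)$ so that $Q_j=Q_{\tilde\eta_j}$ has the same power as $u_j$. After a phase shift and a translation, $u_j=Q_j+v_j$, where $v_j=x_j+iy_j$, $x_j\perp Q_j'$, and $y_j\perp Q_j$. Norms of $v$ are $H^1$ norms. Equality of the powers gives $(x_j,Q_j)=O(\|v\|^2)$. By (K1), $\sum_j\mathcal E(u_j)$ is therefore comparable to $\|v\|^2$. Differentiating the orthogonality conditions shows that the phase and position rates differ from their unperturbed values by $O(\eps+\|v\|)$.

Evaluate $\gamma_j$ on the two unperturbed waves. Subtract from $\gamma_jQ_j$ the multiple of $\partial_\eta Q_j$ that makes the result $f_j$ orthogonal to $Q_j$. Since the Hessian of $\mathcal E$ annihilates $\partial_\eta Q_j$,
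\[
\frac{d}{dz}\mathcal E(u_j)=\eps(L_+x_j,f_j)+O(\eps\|v\|^2).
\]
The imaginary part of the equation for $v_j$, together with $f_j\perp Q_j$, gives
\[
\frac d{dz}(f_j,y_j)=-(L_+x_j,f_j)+O(\eps\|v\|+\|v\|^2).
\]
Thus $\sum_j[\mathcal E(u_j)+\eps(f_j,y_j)]$ has derivative $O(\eps\|v\|^2+\eps^3)$. Gronwall's inequality between successive jumps, with a continuation argument, gives $\|v\|=O(\eps)$. The power balance (\ref{balance}) then gives $\tilde\eta(z)=\eta(\eps z)+O(\eps)$.

Choose $\zeta_1$ so large that $\eta(\zeta)$ is close to its limit for $\zeta\ge\zeta_1$. For a sequence that is switched off, note that $Q_\eta\to0$ in $H^1$ as $\eta\to0$. The constants in Lemma~\ref{inband} do not depend on $\eps$. So for small $\eps$, the solution $u$ stays within $d_*/2$ of the predicted waves for all $z$, and it converges to $\cO$.

Now fix $\eps$, and choose a distance beyond the last jump at which $u$ is sufficiently close to $\cO$. Up to this distance, apply Lemma~\ref{averaging} and continuous dependence on the data, which is uniform in $\beta$. Beyond it, apply Eq.~(\ref{stable}).
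\end{proof}

The theorem covers both switching scenarios of Ref.~\cite{CPJ}. Keep $g$ at the value for which $(1,1)$ is an equilibrium. As $T\to\infty$, Eq.~(\ref{amp}) tends to
\[
d\eta_j/d\zeta=\tfrac{16}{15}\,\eta_j(\eta_j^2-1)\left(\tfrac54\kappa-1-\eta_j^2\right)
\]
in $C^1$ on compact sets of positive amplitudes. Small amplitudes decay when $h_j<0$, because $|Q_\eta|\le\eta$.

For large $T$, raising $\kappa$ to 2 thus takes given amplitudes $\eta_1>1>\eta_2$ to $(\eta_s,0)$, with $\eta_s^2$ close to $3/2$. After scaling, this is an $M=1$ state with $\kappa/\eta_s^2$ close to $4/3$, which lies in the stable interval. Conversely, lowering $\kappa$ to $1.2$ returns any given amplitudes above $1/\sqrt2$ to $(1,1)$. The restored transmission is permanent if $T$ satisfies the resonance condition of Theorem~\ref{main}(a).

\section{Conclusions}
\label{conclusions}

We proved that two colliding soliton sequences with linear loss, cubic gain, and quintic loss can propagate and be switched stably over unlimited distances without filtering, and we located the boundary of the stable region. The upper LV threshold for $\kappa$ is correct. The lower one must be replaced by $\kappa_*+12/T$, at which an odd guided sideband starts to grow. A further condition, $R(T)>\Theta(\kappa)$, excludes a resonance between an even guided sideband and radiation. This resonance is present even without gain and loss. It produces a pair of sidebands at exchanged carrier frequencies, the pattern seen in the lossless simulations of Ref.~\cite{CPN}.

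The results are asymptotic. We first take $T$ large, then $\eps$ small, and then $\beta$ large, and we give no numerical bounds for these choices. They therefore do not cover the strong gain-loss simulated in Ref.~\cite{CPJ}, although Proposition~\ref{transfer} does not require small $\eps$. Stability is proved for perturbations of arbitrary frequency content that respect the antiperiodicity of the sequences. Perturbations that differ from pulse to pulse are not treated. The instability results hold unchanged in any loop with an even number of pulses per sequence, since antiperiodic solutions are also solutions there.

\end{document}
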